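\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\OPoA}{\mathsf{OPoA}}
\newcommand{\PPoA}{\mathsf{PPoA}}
\newcommand{\Bin}{\mathsf{Binomial}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gpr}{\gamma_{\mathsf{pr}}}
\newcommand{\Cpr}{C_{\mathsf{pr}}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sD}{\mathsf{D}}

\title{Prophet Planning in Bernoulli Congestion Games:\\ Finite Populations, Planar Networks, and Polynomial Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

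\begin{document}
\maketitle

\begin{abstract}
In a Bernoulli congestion game the players show up independently, each with probability at most $q$. The prophet price of anarchy compares an equilibrium with a planner who sees who has shown up. Cominetti, Scarsini, Schr\"oder, and Stier-Moses found its worst-case value when the number of players and the strategy sets are unrestricted. We find its exact value for every number $n$ of players, every $q$, and every family of nonnegative nondecreasing costs. We also show that the unrestricted bound is tight for routing games, even on planar acyclic networks with one origin and one destination. These results answer two questions of those authors. For polynomials of degree $d$ we obtain the unrestricted bound in closed form for all $q$, identify its limit as $q\to0$ with the $(d+1)$-th Bell number, and show that for $q<1$ the $n$-player value is smaller by $\Theta(n^{-1/2})$. We prove both of their conjectures on polynomial costs, and show that the probability threshold appearing in one of them is sharp.
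\end{abstract}

\section{Introduction}

The congestion games of \citet{Ros73} describe agents who share resources that become more expensive with use. Road traffic is the standard example: each driver picks a route, and the delay on a road grows with the number of drivers who take it. The loss caused by uncoordinated choices is usually measured by the price of anarchy \citep{KP99}, the worst ratio between the social cost of an equilibrium and the cost that a planner can achieve.

Drivers seldom know who else will travel on a given day. \citet{CSSS25} model this by letting each player be active independently, with a probability not exceeding $q$, and they consider two planners. The \emph{ordinary} planner must fix all routes in advance. The \emph{prophet} planner first sees the active players and then routes them. Their main theorem states that, for any family $\cC$ of costs, the worst price of anarchy against the prophet equals a smoothness constant $\gpr(\cC,q)$. They evaluate this constant for affine costs.

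The games that establish tightness in that theorem have a diverging number of players, whose strategies are almost arbitrary sets of resources. The theorem therefore does not say how inefficient a population of a given size can be, or whether the worst case can occur on a road network. Nor does it provide a formula for the nonlinear polynomial delays used in traffic models. This paper settles these three points.

\subsection{Our Contribution}

Theorem~\ref{th:n} gives the exact prophet price of anarchy for $n$ players with heterogeneous probabilities $p_i\le q$, for every family of costs. It replaces smoothness with a condition that has one multiplier for each possible number of active players. Smoothness corresponds to taking all multipliers equal, which is not optimal in general. Corollary~\ref{co:ord} deduces the exact $n$-player value for the ordinary planner, as requested in \citet[section~5]{CSSS25}.

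Theorem~\ref{th:routing} answers the first open question of that section: $\gpr(\cC,q)$ is tight for routing games. The networks are planar and acyclic, all players have the same origin and destination, and at most two cost functions are used. The family $\cC$ need not contain the zero function or be closed under scaling.

We then study the class $\cP_d$ of polynomials with nonnegative coefficients and degree at most $d$. Two conjectures about it appear in \citet[section~4.3]{CSSS25}. The first says that the ordinary price of anarchy equals the nonatomic bound when $q$ is below an explicit threshold. Theorem~\ref{th:ordpoly} proves this and its converse. The second says that the monomial $x^d$ determines the prophet price of anarchy. Theorem~\ref{th:propoly} proves this and gives a closed formula for all $d$ and $q$. Finally, Theorem~\ref{th:rate} shows that for $q<1$ our $n$-player value is strictly below $\gpr(\cP_d,q)$ for every $n$, with a gap of exact order $n^{-1/2}$.

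\subsection{Related Work}

\subsubsection{Fixed number of players.}
The smoothness method goes back to \citet{CK05}, among others, and was put in general form by \citet{Rou15a}. Its reading as linear programming duality is due to \citet{NR10} and \citet{Bil18}. \citet{CPM19} gave a linear program for the exact price of anarchy of deterministic games with at most $n$ players. It covers the ordinary planner with equal probabilities, but not the prophet. Our upper bound uses two earlier ideas. One is to let a deviating player resample the types of the others \citep{Rou15b}. The other is to split a participation event into two independent events of probabilities $q$ and $p_i/q$ \citep{CSSS25}. For fixed $n$, the latter paper proves convergence to $1$ as $q\to0$ under a growth condition, and reports a two-player result of Wrede for the ordinary planner.

\subsubsection{Routing games.}
For deterministic games, \citet{Rou15a} proved tightness on multicommodity networks with zero-cost edges. With a single origin and destination, tightness was shown by \citet{CJKU19} for affine costs and by \citet{HM24} for polynomial costs. \citet{KS19} treated a parameterized affine model. From \citet{CJKU19} we borrow the picture of parallel paths, used by the planner, joined by free connectors that are used at equilibrium. The combination of two smoothness constraints follows \citet{Rou15a} and \citet{CSSS25}. These earlier network constructions do not address a prophet planner.

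\subsubsection{Polynomial costs.}
The nonatomic bound is due to \citet{Rou03} and the deterministic atomic bound to \citet{ADGMS11}. The ordinary price of anarchy tends to the nonatomic bound as $q\to0$ \citep{CSSS23}. For the prophet, \citet{CSSS25} showed that the limit is at least the $(d+1)$-th Bell number. Our closed formula adapts a rounding step of \citet{ADGMS11}. To make that step work for binomial loads we use a log-concavity property, which is a special case of a theorem of \citet{Wal76} and which we prove directly.

\subsection{Organization of the Paper}
Section~\ref{se:model} fixes the notation and states the known bounds. Section~\ref{se:general} treats general costs and Section~\ref{se:poly} polynomial costs. Section~\ref{se:concl} lists what remains open. The proofs of the new theorems are in Appendix~\ref{se:proofs}.

\section{Bernoulli Congestion Games and the Price of Anarchy}\label{se:model}

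A game has players $1,\dots,n$ and a finite set of resources. Each resource $e$ has a nondecreasing cost $c_e\colon\{1,2,\dots\}\to[0,\infty)$, and we read $k\,c_e(k)$ as $0$ when $k=0$. Player $i$ chooses a set $s_i$ of resources from a given collection, and is then active with probability $p_i\in(0,1]$, independently of the others. In a \emph{routing game} the resources are the edges of a directed graph, and the strategies of a player are all the routes (directed paths) from her origin to her destination.

For a profile $\bs$, let $N_e^{-i}(\bs)$ count the active players other than $i$ who use $e$. The individual and social costs are
\[
C_i(\bs)=p_i\sum_{e\in s_i}\E\big[c_e(1+N_e^{-i}(\bs))\big],\qquad C(\bs)=\sum_i C_i(\bs).
\]
The profile is an \emph{equilibrium} if no player $i$ can lower $C_i$ by changing her own strategy.

The ordinary planner pays $\min_{\bs}C(\bs)$. The prophet selects, for each set $I$ of active players, strategies $(s_i^I)_{i\in I}$ that minimize the total cost of these players. We write $\Cpr$ for the expectation of this minimum. Dividing the largest equilibrium cost by the cost of either planner gives the ordinary and prophet prices of anarchy, which satisfy $1\le\OPoA\le\PPoA$. Here $0/0=1$ and $x/0=\infty$ for $x>0$.

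Throughout, $q\in(0,1]$ and $\cC$ is a family of costs that contains a nonzero function. We denote by $\OPoA(\cC,n,q)$ and $\PPoA(\cC,n,q)$ the suprema of the two ratios over $n$-player games with costs in $\cC$ and all $p_i\le q$. We omit $n$ when it is unrestricted.

Let $X_m\sim\Bin(m,q)$. For a cost $c$, put $f_c(0)=0$ and
\[
f_c(m+1)=\E[c(1+X_m)],\qquad F_c(m)=\E[X_m\,c(X_m)]=q\,m\,f_c(m)\qquad(m\ge0).
\]
Suppose that $p_i\equiv q$ and that $m$ players choose a resource with cost $c$. Then each of them pays $f_c(m)$ when active, a newcomer would pay $f_c(m+1)$, and the resource contributes $F_c(m)$ to the social cost. The function $f_c$ is nondecreasing. The smoothness conditions for the two planners are
\begin{align}
k\,f_c(m+1)&\le\lambda\,k\,f_c(k)+\mu\,m\,f_c(m)&&\forall c\in\cC,\ \forall k,m\ge0,\label{eq:ord}\\
k\,f_c(m+1)&\le\lambda\,k\,c(k)+\mu\,F_c(m)&&\forall c\in\cC,\ \forall k,m\ge0,\label{eq:pro}
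\end{align}
where $k,m$ are integers, $\lambda\ge0$, and $0\le\mu<1$. Let $\cC^q=\{qf_c:c\in\cC\}$. We write $\gamma(\cC^q)$ and $\gpr(\cC,q)$ for the infimum of $\lambda/(1-\mu)$ under \eqref{eq:ord} and \eqref{eq:pro}, respectively.

\begin{theorem}[{\citealp[theorems 2 and 3]{CSSS25}}]\label{th:known}
$\OPoA(\cC,q)=\gamma(\cC^q)$ and $\PPoA(\cC,q)=\gpr(\cC,q)$.
\end{theorem}

\section{Price of Anarchy with General Costs}\label{se:general}

\subsection{Tight Bounds for a Fixed Number of Players}

Consider a resource that is chosen at equilibrium by $m$ of the $n$ players. Suppose that $a$ of these and $b$ of the others are active, and that the prophet assigns the resource to $k$ players. Let each active player evaluate a unilateral switch to the strategy the prophet has for her. The resource contributes at most
\begin{equation}\label{eq:R}
R_{c,m}(a,b,k)=\min\{k,b\}\,f_c(m+1)+\big((k-b)^+-a\big)f_c(m)
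\end{equation}
to the sum of the resulting changes in cost.

\begin{definition}
Let $\gpr(\cC,n,q)$ be the infimum of all $\gamma\ge1$ for which there are $\omega_0,\dots,\omega_n\ge0$ such that, for every $c\in\cC$ and $m\in\{0,\dots,n\}$,
\begin{equation}\label{eq:n}
F_c(m)+\E\Big[\max_{0\le k\le N}\big\{\omega_N\,R_{c,m}(A,B,k)-\gamma\,k\,c(k)\big\}\Big]\le0.
\end{equation}
Here $A\sim\Bin(m,q)$ and $B\sim\Bin(n-m,q)$ are independent, and $N=A+B$.
\end{definition}

The left side of \eqref{eq:n} is sublinear in $c$. Hence, if $\cC$ consists of the nonnegative combinations of finitely many functions, only those functions need to be checked. In that case, introducing a variable for each maximum turns the definition into a linear program of size polynomial in $n$.

\begin{theorem}\label{th:n}
For every family $\cC$, every $n\ge1$, and every $q\in(0,1]$,
\[
\PPoA(\cC,n,q)=\gpr(\cC,n,q).
\]
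The supremum does not change if it is restricted to games with $p_i\equiv q$.
\end{theorem}

The upper bound weights each deviation by a multiplier that depends on the size of a random set of players. The lower bound turns the infeasibility of \eqref{eq:n} into a game, by a separation argument.

To see the link with smoothness, note that
\begin{equation}\label{eq:Rle}
R_{c,m}(a,b,k)\le k\,f_c(m+1)-a\,f_c(m).
\end{equation}
Consequently \eqref{eq:pro} implies \eqref{eq:n} with $\gamma=\lambda/(1-\mu)$ and the constant multipliers $\omega_j=1/(1-\mu)$. Theorem~\ref{th:n} also settles the ordinary case.

\begin{corollary}\label{co:ord}
$\OPoA(\cC,n,q)=\gpr(\cC^q,n,1)$, and games with $p_i\equiv q$ suffice.
\end{corollary}

\begin{proof}
A Bernoulli variable with mean $p_i$ is the product of independent ones with means $q$ and $p_i/q$. Therefore the functions $C_i$ do not change if we replace each $c_e$ by $qf_{c_e}$ and each $p_i$ by $p_i/q$. This gives
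\[
\OPoA(\cC,n,q)=\OPoA(\cC^q,n,1)\le\PPoA(\cC^q,n,1)=\gpr(\cC^q,n,1).
\]
By Theorem~\ref{th:n}, the last value is approached by deterministic games, where the two planners coincide. These games correspond to $p_i\equiv q$.
\end{proof}

\subsection{Routing Games are Tight}

\begin{theorem}\label{th:routing}
For every family $\cC$, every $q\in(0,1]$, and every $\bar\gamma<\gpr(\cC,q)$, there is a routing game with $\PPoA>\bar\gamma$ in which
\begin{enumerate}
\item[(a)] the network is planar and acyclic;
\item[(b)] all players have the same origin, the same destination, and $p_i=q$;
\item[(c)] every edge has a cost in $\cC$, and at most two distinct cost functions occur.
\end{enumerate}
\end{theorem}

The difficulty is that the prophet needs many routes in order to balance the active players, while every route is also a possible deviation. A common origin and destination make the players interchangeable, so the prophet only needs parallel lanes with room for slightly more than $qn$ players. At equilibrium the players cross these lanes along staircases, losing some ground at each change of lane. A height function certifies that no deviation is profitable.

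\section{Price of Anarchy with Polynomial Costs}\label{se:poly}

Fix $d\ge1$. We write $f_j$ and $F_j$ for the functions associated with the monomial $c(x)=x^j$.

\subsection{The Exact Threshold for the Ordinary Price of Anarchy}

Let $\mu_0=0$ and, for $j\ge1$,
\[
\mu_j=\max_{0\le t\le1}t(1-t^j)=\frac{j}{(j+1)^{(j+1)/j}}.
\]
The maximum is attained at $t_j=(j+1)^{-1/j}$. The nonatomic price of anarchy for $\cP_d$ is $1/(1-\mu_d)$.

\begin{theorem}\label{th:ordpoly}
We have $\OPoA(\cP_d,q)\ge1/(1-\mu_d)$, with equality if and only if $q\le\mu_d/(2^d-1)$.
\end{theorem}

For $d=1$ this is the known value $4/3$ on $(0,1/4]$. The proof expands $f_c$ in falling factorials and compares consecutive coefficients.

\subsection{Tight Bounds for the Prophet Price of Anarchy}

Let $\ell$ be the largest integer $m$ such that $F_d(m)\le f_d(m+1)$, that is, $\E[X_m^{d+1}]\le\E[(1+X_m)^d]$. We will see that $1\le\ell<\infty$. Define
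\begin{equation}\label{eq:Xi}
\Xi_d(q)=\frac{f_d(\ell+1)\,F_d(\ell+1)-f_d(\ell+2)\,F_d(\ell)}{F_d(\ell+1)-F_d(\ell)-f_d(\ell+2)+f_d(\ell+1)}.
\end{equation}

\begin{theorem}\label{th:propoly}
For all $q\in(0,1]$,
\[
\PPoA(\cP_d,q)=\gpr(\{x^d\},q)=\Xi_d(q).
\]
As $q\to0$, this value converges to the Bell number $\mathsf B_{d+1}$.
\end{theorem}

The proof shows that only two constraints in \eqref{eq:pro} matter: those with $c(x)=x^d$, $k=1$, and $m\in\{\ell,\ell+1\}$. By Theorem~\ref{th:routing}, the value $\Xi_d(q)$ is approached on planar networks in which every edge has the cost $x^d$.

\begin{example}
For $d=1$, formula \eqref{eq:Xi} reduces to the affine bound $(\ell(\ell+1)q^2+2\ell q+1)/(2\ell q)$ of \citet{CSSS25}. For $d=2$ it gives the deterministic value $115/12$ at $q=1$, the value $122/17$ at $q=1/2$, and the limit $5$. For quartic delays the limit is $52$, whereas the ordinary price of anarchy is about $2.15$ for all $q\le0.035$.
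\end{example}

In deterministic affine games, three players already attain the worst case \citep{CK05}. For $q<1$, no finite population attains the prophet bound.

\begin{theorem}\label{th:rate}
Let $0<q<1$. There are constants $\underline a,\overline a>0$, depending only on $d$ and $q$, such that for all $n\ge1$,
\[
\Xi_d(q)-\frac{\overline a}{\sqrt n}\le\PPoA(\cP_d,n,q)\le\Xi_d(q)-\frac{\underline a}{\sqrt n}.
\]
\end{theorem}

The upper bound uses two values for the multipliers in \eqref{eq:n}, according to whether $N$ exceeds its mean.

\section{Conclusions}\label{se:concl}

We have determined the ordinary and prophet prices of anarchy for every population size. We have also shown that the prophet bound for unrestricted populations is tight for planar single-commodity routing, and computed it for polynomials of every degree.

Some questions remain. Our networks have many players, and we do not know the worst case for routing games with a fixed $n$. For $d\ge2$ we have no closed formula for $\OPoA(\cP_d,q)$ when $\mu_d/(2^d-1)<q<1$. The prophet price of stability is not addressed here.

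\appendix
\section{Proofs}\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:general}}

Both lower bounds use a standard theorem of the alternative.

\begin{lemma}\label{le:alt}
Let $\mathcal Z\subseteq\mathbb R^r$. Either some combination of at most $r$ elements of $\mathcal Z$ with positive integer coefficients has all coordinates positive, or there is a nonzero $\alpha\ge0$ such that $\langle\alpha,z\rangle\le0$ for all $z\in\mathcal Z$.
\end{lemma}

\begin{proof}
If the convex cone generated by $\mathcal Z$ misses the open positive orthant, a separating hyperplane gives $\alpha$. Otherwise, Carath\'eodory's theorem writes a point of the open orthant with at most $r$ generators. Approximate the coefficients by positive rationals and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:n}]
\emph{Upper bound.} Let $(\gamma,\omega)$ satisfy \eqref{eq:n}, and let $\bs$ be an equilibrium of an $n$-player game with $p_i\le q$. Take independent random sets of players $Z,Y,Y'$ that contain each $i$, independently, with probabilities $q$, $p_i/q$, and $p_i/q$. Both $Z\cap Y$ and $I=Z\cap Y'$ have the law of the set of active players. For each resource $e$, define
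\[
M_e=\{i\in Y:e\in s_i\},\qquad K_e=\{i\in I:e\in s_i^I\},
\]
\[
\delta_{i,e}=\big(\one_{\{i\in K_e\}}-\one_{\{i\in M_e\}}\big)\,f_{c_e}\big(1+|M_e\setminus\{i\}|\big).
\]
Then $C(\bs)=\sum_e\E[F_{c_e}(|M_e|)]$ and $\Cpr=\sum_e\E[|K_e|\,c_e(|K_e|)]$.

Write $m=|M_e|$. Since $K_e\subseteq Z$ and $f_{c_e}$ is nondecreasing,
\begin{align*}
\sum_{i\in Z}\delta_{i,e}&=|K_e\setminus M_e|\,f_{c_e}(m+1)+\big(|K_e\cap M_e|-|Z\cap M_e|\big)f_{c_e}(m)\\
&\le R_{c_e,m}\big(|Z\cap M_e|,|Z\setminus M_e|,|K_e|\big).
\end{align*}
Given $(Y,Y')$, the pair $(|Z\cap M_e|,|Z\setminus M_e|)$ has the law of $(A,B)$ in \eqref{eq:n}. We apply \eqref{eq:n} conditionally on $(Y,Y')$, take expectations, and sum over $e$ to get
\begin{equation}\label{eq:sum}
C(\bs)+\E\Big[\omega_{|Z|}\sum_{i\in Z}\sum_e\delta_{i,e}\Big]\le\gamma\,\Cpr.
\end{equation}

Now fix $Z$ and $i\in Z$. The second factor of $\delta_{i,e}$ depends only on $Y\setminus\{i\}$. It is therefore independent of the first factor, and its mean is $\E[c_e(1+N_e^{-i}(\bs))]$. The events $i\in Y$ and $i\in Y'$ both have probability $p_i/q$, so
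\[
\E\Big[\sum_e\delta_{i,e}\Bigm|Z\Big]=\frac1q\,\E\big[C_i(s_i^I,\bs_{-i})-C_i(\bs)\bigm|Z,\ i\in Y'\big]\ge0.
\]
Thus \eqref{eq:sum} gives $C(\bs)\le\gamma\,\Cpr$.

\medskip\noindent\emph{Lower bound.} There is nothing to prove if $\gpr(\cC,n,q)=1$. Let $1\le\bar\gamma<\gpr(\cC,n,q)$. We construct a game with $p_i\equiv q$ and $\PPoA>\bar\gamma$.

\medskip\noindent\emph{Case 1: $c(1)=0$ for all $c\in\cC$.} If all costs vanished on $\{1,\dots,n\}$, then \eqref{eq:n} would hold with $\gamma=1$. Hence $c(k)=0<c(k+1)$ for some $c\in\cC$ and $1\le k<n$. Take resources $e_0,\dots,e_{k+1}$ with cost $c$. Player $i\le k+1$ chooses between $\{e_i\}$ and its complement among these resources. Every other player has a private resource with cost $c$. If the first $k+1$ players choose the complements, each pays $f_c(k+1)>0$ when active, and would pay the same after deviating. The singletons cost nothing, so $\PPoA=\infty$.

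\medskip\noindent\emph{Case 2: $c(1)>0$ for some $c\in\cC$.} Let $\mathcal J=\{j\ge1:\Prob(X_n=j)>0\}$. A \emph{gadget} is a triple $(c,m,\kappa)$, where $c\in\cC$, $0\le m\le n$, and $\kappa$ is a function with $\kappa(a,b)\in\{0,\dots,a+b\}$. Writing $\kappa$ for $\kappa(A,B)$, we associate with the gadget the vector $z$ with coordinates
\[
z_0=F_c(m)-\bar\gamma\,\E[\kappa\,c(\kappa)],\qquad z_j=\E\big[R_{c,m}(A,B,\kappa)\,\one_{\{N=j\}}\big]\quad(j\in\mathcal J).
\]
Suppose that the second alternative of Lemma~\ref{le:alt} holds for these vectors. A gadget with $c(1)>0$, $m=0$, and $\kappa=\min\{1,b\}$ has $z_j>0$ for all $j\in\mathcal J$, so $\alpha_0>0$. Set $\omega_j=\alpha_j/\alpha_0$ for $j\in\mathcal J$ and $\omega_j=0$ otherwise. Choosing $\kappa$ to attain the maxima in \eqref{eq:n} shows that $(\bar\gamma,\omega)$ is feasible, a contradiction. Hence there is a finite list of gadgets, with repetitions, whose vectors have a sum that is positive in every coordinate.

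For each gadget in the list and each ordering of the players, create a resource $e$ with cost $c$. Let $M_e$ consist of the last $m$ players in the ordering. For a set $Z$ of players, let $K_e(Z)$ consist of the first $\kappa(|Z\cap M_e|,|Z\setminus M_e|)$ members of $Z$. Give player $i$ the strategies
\[
s_i=\{e:i\in M_e\}\qquad\text{and}\qquad\tilde s_i^Z=\{e:i\in K_e(Z)\}\quad\text{for each }Z\ni i\text{ with }|Z|\in\mathcal J.
\]

Fix $Z$ with $|Z|=j\in\mathcal J$. The set $K_e(Z)$ takes players outside $M_e$ first. Hence the contribution of $e$ to $\sum_{i\in Z}(C_i(\tilde s_i^Z,\bs_{-i})-C_i(\bs))$ is exactly
\[
q\,R_{c,m}\big(|Z\cap M_e|,|Z\setminus M_e|,|K_e(Z)|\big).
\]
For a uniformly random ordering, the first two arguments have the law of $(A,B)$ given $N=j$. Moreover, the construction is invariant under permutations of the players. It follows that the gadget contributes $q\,n!\,z_j/(j\,\Prob(N=j))$ to $C_i(\tilde s_i^Z,\bs_{-i})-C_i(\bs)$, for each $i\in Z$. Summing over the list shows that $\bs$ is an equilibrium.

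When the active set is $Z$, the prophet may use the strategies $\tilde s_i^Z$. Therefore $C(\bs)-\bar\gamma\,\Cpr$ is at least $n!$ times the sum of the coordinates $z_0$, which is positive.
\end{proof}

For Theorem~\ref{th:routing} we temporarily allow costs $y_e\,c(\cdot)$ with real \emph{weights} $y_e\ge0$. A \emph{block} is an acyclic network with origin $\sO$ and destination $\sD$ that has a planar drawing with both on the outer face. A parallel composition of blocks is a block. All players have $p_i=q$, and what a player \emph{pays} means her expected cost when active.

\begin{lemma}\label{le:block}
Let $c(1)>0$, let $m\ge0$ satisfy $\theta:=f_c(m)/f_c(m+1)<1$, and let $\varepsilon>0$. For every sufficiently large $V$ there are a block with costs $y_e\,c(\cdot)$ and a profile of at most $(\theta+\varepsilon)mV$ players such that
\begin{enumerate}
\item[(i)] each player pays less than $1$, and would pay strictly more on any other route than on her own;
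\item[(ii)] a newcomer would pay at least $1$ on every route;
\item[(iii)] the social cost is at least $(1-\varepsilon)\,q\,m\,\theta\,V$;
\item[(iv)] there are $V$ edge-disjoint routes, called lanes, each of total weight at most $(1+\varepsilon)/f_c(m+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_c$. If $m=0$, take $V$ parallel edges of weight $1/f(1)$ and no players. Let $m\ge1$. Fix $\sigma$ with $\theta<\sigma<\min\{1,\theta+\varepsilon\}$ and a large integer $T$, independent of $V$. Put $L=T+3$ and assume $V\ge2$.

\medskip\noindent\emph{The network.} The inner vertices are the pairs $(j,t)$ with $0\le j<V$ and $0\le t\le T$. There are four kinds of edges.
\begin{itemize}
\item A \emph{horizontal} edge $(j,t)\to(j,t+1)$ for each $j$ and each $t<T$. Its \emph{label} is $t-\lfloor\sigma j\rfloor$.
\item A \emph{connector} from the head of a horizontal edge in row $j$ to the tail of the horizontal edge with the same label in row $j+1$, whenever the latter exists.
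\item An \emph{entry} from $\sO$ to each vertex of the form $(j,0)$, or $(0,t)$ with $t<T$.
\item An \emph{exit} to $\sD$ from each vertex of the form $(j,T)$, or $(V-1,t)$ with $t>0$.
\end{itemize}
Edges between inner vertices increase $(j,t)$ lexicographically, so the network is acyclic. Draw $(j,t)$ at the point $(t,-j)$. The connectors between two given rows are parallel segments. The neighbors of $\sO$ lie on the left and top sides of the enclosing rectangle, and those of $\sD$ on the bottom and right sides, in two disjoint arcs of its boundary. Hence the network is a block. Its lanes are the routes $\sO,(j,0),\dots,(j,T),\sD$.

Give $\sO$ height $0$, give $\sD$ height $L$, and give $(j,t)$ height $1+t+\sigma j-\lfloor\sigma j\rfloor$. In row $j$, the edge with label $r$ rises from height $1+r+\sigma j$ to height $2+r+\sigma j$. Thus every connector descends by $1-\sigma$. Let connectors have length $0$, and let the length of any other edge be its gain in height, which is at least $1$. A route with $g$ connectors then has length
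\begin{equation}\label{eq:len}
L+(1-\sigma)g.
\end{equation}

\noindent\emph{The profile.} Because $\lfloor\sigma j\rfloor$ grows in steps of $0$ or $1$, the rows containing a given label are consecutive. The first edge with that label lies in row $0$ or begins its row. The last one lies in row $V-1$ or ends its row. So these edges, together with their connectors, one entry, and one exit, form a route, which we call a \emph{staircase}. Different staircases are edge-disjoint, and there are at most $\sigma V+T$ of them. Put $m$ players on each. For large $V$ this makes at most $(\theta+\varepsilon)mV$ players.

Each edge is chosen by $m_e\in\{0,m\}$ players. Set
\[
y_e=\frac{\operatorname{length}(e)}{L\,f(m_e+1)}.
\]
A newcomer pays the length of her route divided by $L$, so \eqref{eq:len} gives (ii). The horizontal edges contribute $qm\theta VT/L$ to the social cost. The entry and exit of a lane have total length $3$, so a lane has weight at most $T/(Lf(m+1))+3/(Lf(1))$. This gives (iii) and (iv) for large $T$.

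\medskip\noindent\emph{Deviations.} Consider a player whose staircase has $J$ horizontal edges, and whose entry and exit have total length $b$. If she takes any route, then $L$ times her payment equals its length minus $1-\theta$ times the length it shares with her staircase. A route with $g$ connectors visits $g+1$ rows, and her staircase has at most one horizontal edge in each row. Hence $L$ times her payment is at least
\begin{equation}\label{eq:dev}
L+(1-\sigma)g-(1-\theta)\big(\min\{g+1,J\}+b\big).
\end{equation}
Since $0<1-\sigma<1-\theta$, this expression has its unique minimum at $g=J-1$. Her staircase attains that minimum. Any route that attains it contains her entry, her exit, and all her horizontal edges, and so is her staircase. Finally, the minimum is at most the value of \eqref{eq:dev} at $g=0$, which is less than $L$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:routing}]
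Every game has $\PPoA\ge1$, so we may assume $\bar\gamma\ge1$.

\medskip\noindent\emph{Case 1: $c(k)=0<c(k+1)$ for some $c\in\cC$ and $k\ge1$.} Take the six edges $\sO a$, $\sO b$, $ab$, $a\sD$, $b\sD$, $\sO\sD$, all with cost $c$. Put $k$ players on the route $\sO ab\sD$ and $k+1$ players on the edge $\sO\sD$. The first group pays nothing. Each member of the second pays $f_c(k+1)>0$, and each of her other routes contains $\sO a$ or $b\sD$, where she would pay at least as much. So the profile is an equilibrium. The prophet pays nothing by putting at most $k$ players on each of $\sO a\sD$, $\sO b\sD$, and $\sO\sD$. Hence $\PPoA=\infty$.

\medskip\noindent\emph{Case 2: every nonzero $c\in\cC$ has $c(1)>0$.} For $c\in\cC$ and $k,m\ge0$, put
\[
u=F_c(m),\qquad v=k\,f_c(m+1),\qquad w=k\,c(k).
\]
Call the triple $(c,k,m)$ \emph{steep} if $f_c(m)<f_c(m+1)$. We claim that there are one or two steep triples $(c_i,k_i,m_i)$ and numbers $x_i>0$ such that
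\begin{equation}\label{eq:two}
\sum_i x_iv_i>\sum_i x_iu_i>\bar\gamma\sum_i x_iw_i.
\end{equation}

If not, Lemma~\ref{le:alt} gives a nonzero pair $(\alpha,\beta)\ge0$ with $\alpha(v-u)+\beta(u-\bar\gamma w)\le0$ for all steep triples. A triple $(c,1,0)$ with $c\ne0$ yields $\alpha\le\beta\bar\gamma$, so we may normalize $\beta=1$. Some $c\in\cC$ is not constant, since otherwise $(\lambda,\mu)=(1,0)$ would satisfy \eqref{eq:pro}. The least $m\ge1$ with $c(m)<c(m+1)$ gives a steep triple $(c,0,m)$ with $u>0$, so $\alpha\ge1$. Thus
\[
v\le(\bar\gamma/\alpha)\,w+(1-1/\alpha)\,u
\]
for all steep triples. This inequality extends to all triples by induction on $m$. Indeed, a triple that is not steep either has $m=0$ and $v=0$, or has the same $v$ and $w$ as $(c,k,m-1)$ and a value of $u$ at least as large. We obtain $\gpr(\cC,q)\le\bar\gamma$, a contradiction. This proves \eqref{eq:two}.

Apply Lemma~\ref{le:block} to each $(c_i,m_i)$ with $V_i=\lceil Hx_if_{c_i}(m_i+1)\rceil$, where $H$ is large, and compose the blocks in parallel. Let $n$ be the number of players and $S$ the social cost of the profile. Let $K=\sum_ik_iV_i$, and let $W$ be the cost of placing $k_i$ active players on each lane of block $i$. With implied constants that depend only on the triples and on the $x_i$, the lemma gives
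\begin{align*}
qn&\le H\Big(\sum_ix_iu_i+O(\varepsilon)\Big)+O(1),& K&\ge H\sum_ix_iv_i,\\
W&\le(1+\varepsilon)H\sum_ix_iw_i+O(1),& S&\ge(1-\varepsilon)H\sum_ix_iu_i.
\end{align*}
By \eqref{eq:two}, we can fix a small $\varepsilon$ and then a large $H$ so that $K>qn$ and $S>\bar\gamma W$.

Now compose $\nu$ copies of this network in parallel, each with its own players. By (i) and (ii), the resulting profile is a strict equilibrium, and its cost is $\nu S$. If at most $\nu K$ players are active, the prophet places them on the lanes at a cost of at most $\nu W$. Otherwise the prophet keeps the equilibrium routes, at a cost of at most $\nu S'$, where $S'$ is the cost of one copy with everyone active. The law of large numbers gives
\[
\Cpr/\nu\le W+S'\,\Prob(X_{\nu n}>\nu K)\longrightarrow W.
\]
Hence $\nu S>\bar\gamma\,\Cpr$ for some $\nu$.

It remains to remove the weights. The last inequality and the equilibrium conditions are finitely many strict inequalities between continuous functions of the weights. We may therefore make all weights positive rationals and then, by a common scaling, positive integers. Replace each edge with cost $y_e\,c(\cdot)$ by a path of $y_e$ edges with cost $c$. This preserves the game, planarity, and acyclicity.
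\end{proof}

\subsection*{Proofs of Section~\ref{se:poly}}

We write $(m)_j=m(m-1)\cdots(m-j+1)$ for falling factorials, with $(m)_0=1$.

\begin{lemma}\label{le:fall}
For integers $j\ge0$ and $1\le k\le m$,
\[
k\big[(m)_j-(k-1)_j\big]\le j\,(m)_j+\mu_j\,(m)_{j+1}.
\]
\end{lemma}

\begin{proof}
For $j=0$ both sides vanish. For $k\le j$ the left side is at most $j(m)_j$. For $1\le j<k$, let $t=(k-j)/(m-j)\in(0,1]$. Each factor of $(k)_j/(m)_j$ is at least $t$, and $k(k-1)_j=(k-j)(k)_j$. So the left side divided by $(m)_j$ is at most
\[
k-(k-j)t^j=j+(m-j)\,t(1-t^j)\le j+(m-j)\mu_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ordpoly}]
By Theorem~\ref{th:known} it suffices to study \eqref{eq:ord}.

Suppose that $q\le\mu_d/(2^d-1)$. We show that $(\lambda,\mu)=(1,\mu_d)$ is feasible. For $1\le j\le d$ we have $t_j\ge1/2$, and the quotient $(1-t^j)/(1-t^d)=\sum_{i<j}t^i\big/\sum_{i<d}t^i$ is nonincreasing on $(0,1)$. Hence
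\[
\mu_j=t_j(1-t_j^d)\,\frac{1-t_j^j}{1-t_j^d}\le\mu_d\,\frac{1-2^{-j}}{1-2^{-d}}=\mu_d-\mu_d\,\frac{2^{d-j}-1}{2^d-1}.
\]
Together with the assumption on $q$, this gives
\begin{equation}\label{eq:muj}
\mu_j+q\,(2^{d-j}-1)\le\mu_d\qquad(0\le j\le d).
\end{equation}

Let $c\in\cP_d$ and let $\Delta$ denote the forward difference. Newton's formula and the identity $\E[(X_m)_j]=q^j(m)_j$ yield
\[
f_c(m+1)=\sum_{j=0}^da_j\,(m)_j,\qquad a_j=\frac{q^j}{j!}\,\Delta^jc(1).
\]
We have $\Delta^jc(x)=\E[c^{(j)}(x+U)]$, where $U$ is a sum of $j$ independent uniform variables on $[0,1]$. The derivative $c^{(j)}$ has nonnegative coefficients and degree at most $d-j$. So $a_j\ge0$ and $\Delta^jc(2)\le2^{d-j}\Delta^jc(1)$. With $a_{d+1}=0$, the latter inequality reads
\begin{equation}\label{eq:aj}
(j+1)\,a_{j+1}\le q\,(2^{d-j}-1)\,a_j\qquad(0\le j\le d).
\end{equation}
For $1\le k\le m$, Lemma~\ref{le:fall}, \eqref{eq:aj}, and \eqref{eq:muj} give
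\begin{align*}
k\big[f_c(m+1)-f_c(k)\big]&\le\sum_{j=0}^d\big[(j+1)a_{j+1}+\mu_ja_j\big](m)_{j+1}\\
&\le\mu_d\sum_{j=0}^da_j\,(m)_{j+1}=\mu_d\,m\,f_c(m).
\end{align*}
For $k=0$ or $k>m$ the left side is nonpositive. Thus $\OPoA(\cP_d,q)\le1/(1-\mu_d)$.

Now let $q$ be arbitrary, let $(\lambda,\mu)$ satisfy \eqref{eq:ord}, and take $c(x)=x^d$. The pairs $(k,m)=(1,0)$ and $(1,1)$ give
\begin{equation}\label{eq:nec}
\lambda\ge1,\qquad\lambda+\mu\ge1+q\,(2^d-1).
\end{equation}
Since $f_d(m)\sim(qm)^d$, letting $m\to\infty$ with $k/m\to t_d$ gives $t_d\le\lambda t_d^{d+1}+\mu$. Using $\mu_d=t_d-t_d^{d+1}$, we get
\[
\lambda(1-\mu_d)-(1-\mu)\ge(\lambda-1)(1-t_d)\ge0.
\]
This proves $\OPoA(\cP_d,q)\ge1/(1-\mu_d)$. If equality holds, the left side tends to $0$ along some sequence of feasible pairs. Along that sequence $\lambda\to1$ and hence $\mu\to\mu_d$, so \eqref{eq:nec} forces $q(2^d-1)\le\mu_d$.
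\end{proof}

For the prophet we use the quantities
\[
\phi_j(m)=\frac{F_j(m)}{f_j(m+1)},\qquad
h_{j,k,m}(\mu)=\frac{f_j(m+1)}{k^j}\Big(1-\mu\,\frac{\phi_j(m)}{k}\Big)\qquad(k\ge1).
\]
Condition \eqref{eq:pro} is linear in $c$ and trivial for $k=0$. For $\cP_d$ it therefore says that $h_{j,k,m}(\mu)\le\lambda$ for all $0\le j\le d$, $k\ge1$, and $m\ge0$.

\begin{lemma}\label{le:ratio}
The ratio $f_j(m+1)/f_j(m)$ is nonincreasing in $m\ge1$ and nondecreasing in $j$.
\end{lemma}

\begin{proof}
For $x\ge1$, let $b_m(x)=\E[(x+X_m)^j]$ and $r_m(x)=b_m(x+1)/b_m(x)$. From $b_{m+1}(x)=(1-q)b_m(x)+q\,b_m(x+1)$ we get
\[
r_{m+1}(x)=G\big(r_m(x),r_m(x+1)\big),\qquad G(y,z)=\frac{y\,(1-q+qz)}{1-q+qy}.
\]
For positive arguments, $G$ is nondecreasing in each variable, and $G(y,y)=y$. The function $r_0(x)=(1+1/x)^j$ is nonincreasing in $x$ and nondecreasing in $j$. By induction, so is every $r_m(x)$. It follows that $r_{m+1}(x)\le G(r_m(x),r_m(x))=r_m(x)$. To conclude, note that $f_j(m+2)/f_j(m+1)=1-q+q\,r_m(1)$.
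\end{proof}

In particular $\phi_d(m)\ge qm/f_d(2)\to\infty$. Since $\phi_d(1)<1$, we have $1\le\ell<\infty$.

\begin{lemma}\label{le:floor}
Let $0\le j\le d$, $k\ge1$, $m\ge0$, and $m'=\lfloor m/k\rfloor$. For all $\mu\ge0$,
\[
h_{j,k,m}(\mu)\le\rho_{j,k,m}\,h_{d,1,m'}(\mu),\qquad\text{where}\quad\rho_{j,k,m}:=\frac{f_j(m+1)}{k^jf_d(m'+1)}\le\frac{f_j(m'+1)}{f_d(m'+1)}\le1.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:ratio}, $\phi_j(m)/m=qf_j(m)/f_j(m+1)$ is nondecreasing in $m\ge1$ and nonincreasing in $j$. For $m'\ge1$ this gives $\phi_d(m')\le m'\phi_j(m)/m\le\phi_j(m)/k$. For $m'=0$, the inequality $\phi_d(m')\le\phi_j(m)/k$ is trivial. The bound on $h_{j,k,m}$ follows.

The bounds on $\rho_{j,k,m}$ are clear for $j=0$. For $j\ge1$, we use $m\le m'+(k-1)(m'+1)$ and Minkowski's inequality to get
\begin{equation}\label{eq:mink}
\|1+X_m\|_j\le\|1+X_{m'}\|_j+(k-1)\,\|X_{m'+1}\|_j\le k\,\|1+X_{m'}\|_j.
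\end{equation}
Thus $f_j(m+1)\le k^jf_j(m'+1)$, and $f_j\le f_d$ completes the proof.
\end{proof}

\begin{lemma}\label{le:slope}
The quotient
\[
\sigma_m=\frac{f_d(m+2)-f_d(m+1)}{F_d(m+1)-F_d(m)}
\]
has a positive numerator and denominator, and is nonincreasing in $m\ge0$.
\end{lemma}

\begin{proof}
The numerator is $q\,\E[\alpha(X_m)]$ and the denominator is $q\,\E[\beta(X_m)]$, where $\alpha(x)=(x+2)^d-(x+1)^d$ and $\beta(x)=(x+1)^{d+1}-x^{d+1}$. The ratio
\[
\frac{\alpha(x)}{\beta(x)}=\frac{(1+1/(x+1))^d-1}{\sum_{i=0}^d(x/(x+1))^i}
\]
decreases in $x\ge0$. The probabilities $\pi_m(x)=\Prob(X_m=x)$ satisfy the likelihood ratio inequality $\pi_{m+1}(x)\pi_m(y)\ge\pi_{m+1}(y)\pi_m(x)$ for $x>y$. Therefore
\begin{align*}
&\E[\alpha(X_{m+1})]\,\E[\beta(X_m)]-\E[\alpha(X_m)]\,\E[\beta(X_{m+1})]\\
&\qquad=\sum_{x>y}\big[\alpha(x)\beta(y)-\alpha(y)\beta(x)\big]\big[\pi_{m+1}(x)\pi_m(y)-\pi_{m+1}(y)\pi_m(x)\big]\le0.\qedhere
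\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:propoly}]
By Lemma~\ref{le:floor}, both for $\cP_d$ and for $\{x^d\}$, condition \eqref{eq:pro} is equivalent to
\begin{equation}\label{eq:k1}
f_d(m+1)-\mu\,F_d(m)\le\lambda\qquad\forall m\ge0.
\end{equation}
With Theorem~\ref{th:known}, this gives the first equality.

Since $F_d(\ell)\le f_d(\ell+1)$ and $F_d(\ell+1)>f_d(\ell+2)$, there is a unique $\eta\in[0,1)$ such that
\begin{equation}\label{eq:eta}
(1-\eta)F_d(\ell)+\eta F_d(\ell+1)=(1-\eta)f_d(\ell+1)+\eta f_d(\ell+2).
\end{equation}
Solving for $\eta$ shows that both sides equal $\Xi_d(q)$. Averaging \eqref{eq:k1} over $m=\ell$ and $m=\ell+1$ with weights $1-\eta$ and $\eta$ gives $(1-\mu)\,\Xi_d(q)\le\lambda$.

For the reverse inequality take
\[
\mu^*=\sigma_\ell,\qquad\lambda^*=f_d(\ell+1)-\mu^*F_d(\ell).
\]
The definition of $\ell$ gives $0<\mu^*<1$. With $\mu=\mu^*$, the increment of the left side of \eqref{eq:k1} from $m$ to $m+1$ has the sign of $\sigma_m-\sigma_\ell$. By Lemma~\ref{le:slope}, the left side is maximal at $m=\ell$ and $m=\ell+1$, where it equals $\lambda^*$. In particular $\lambda^*\ge f_d(1)=1$. So $(\lambda^*,\mu^*)$ is feasible, and the same averaging gives $\lambda^*=(1-\mu^*)\,\Xi_d(q)$.

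Finally, the definition of $\ell$ and Lemma~\ref{le:ratio} give
\[
q\ell\le\frac{f_d(\ell+1)}{f_d(\ell)}\le1+q\,(2^d-1),\qquad q(\ell+1)>\frac{f_d(\ell+2)}{f_d(\ell+1)}\ge1.
\]
Hence $q\ell\to1$ as $q\to0$, and all factorial moments of $X_\ell$ and $X_{\ell+1}$ tend to $1$. So $F_d(\ell)$ and $F_d(\ell+1)$ tend to the $(d+1)$-th moment of a Poisson variable with mean $1$, which is $\mathsf B_{d+1}$. By \eqref{eq:eta}, so does $\Xi_d(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Write $\Xi=\Xi_d(q)$. By Theorem~\ref{th:n} we must estimate $\gpr(\cP_d,n,q)$. In \eqref{eq:n} we have $N\sim\Bin(n,q)$ and $\E[A\mid N]=mN/n$.

\medskip\noindent\emph{Lower bound.} It suffices to consider $n>\ell+1$. Let $(\gamma,\omega)$ satisfy \eqref{eq:n} for $c(x)=x^d$. The value of $\omega_0$ is irrelevant, so we set it to $0$. For $m=0$, the choices $k=0$ and $k=1$ show that $\E[(\omega_N-\gamma)^+]\le0$. Hence $\omega_j\le\gamma$ for all $j$.

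For $m\in\{\ell,\ell+1\}$, the choice $k=\min\{1,B\}$ gives
\[
\gamma\ge F_d(m)+\E\Big[\omega_N\Big(f_d(m+1)-F_d(m)\,\frac{N}{qn}\Big)\Big]-\gamma\,f_d(m+1)\,(1-q)^{n-m}.
\]
Averaging these two inequalities as in \eqref{eq:eta}, we obtain
\[
\gamma\ge\Xi-\gamma\,\Xi\,\E\Big[\Big(\frac N{qn}-1\Big)^+\Big]-\gamma\,O\big((1-q)^n\big).
\]
The expectation is at most $\sqrt{(1-q)/(qn)}$, so $\gamma\ge\Xi-O(n^{-1/2})$.

\medskip\noindent\emph{Upper bound.} Let $\omega^*=1/(1-\mu^*)>1$. For $0\le j\le d$ and $k,m\ge0$, define
\[
\psi_{j,k,m}(\omega,\gamma)=(1-\omega)F_j(m)+\omega\,k\,f_j(m+1)-\gamma\,k^{j+1}.
\]
Let $\mathcal M=\{m:h_{d,1,m}(\mu^*)=\lambda^*\}$, so that $\psi_{d,1,m}(\omega^*,\Xi)=0$ for $m\in\mathcal M$. This set is finite because $\phi_d(m)\to\infty$. It does not contain $0$, because
\[
h_{d,1,0}(\mu^*)=1<1+q\,(2^d-1-\mu^*)=h_{d,1,1}(\mu^*)\le\lambda^*.
\]

We claim that there is $\varepsilon>0$ such that, on a common neighborhood of $(\omega^*,\Xi)$,
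\begin{equation}\label{eq:slack}
\psi_{j,k,m}\le-\varepsilon\quad\text{unless }k=m=0,\text{ or }(j,k)=(d,1)\text{ and }m\in\mathcal M.
\end{equation}
For $k=0<m$ this follows from $F_j(m)\ge q$. For $k\ge1$ we have
\[
\psi_{j,k,m}(\omega,\gamma)=\omega\,k^{j+1}\big(h_{j,k,m}(\mu)-\gamma/\omega\big),\qquad\mu=1-1/\omega.
\]
So it suffices to keep $h_{j,k,m}(\mu)$ below a constant smaller than $\lambda^*$ for $\mu$ near $\mu^*$. We use Lemma~\ref{le:floor}, with $m'=\lfloor m/k\rfloor$. For all but finitely many $m'$, we have $h_{d,1,m'}(\mu)\le0$ whenever $\mu\ge\mu^*/2$. Continuity handles the remaining values $m'\notin\mathcal M$. For $m'\in\mathcal M$ it is enough, again by continuity, that $\rho_{j,k,m}$ be bounded away from $1$ when $(j,k)\ne(d,1)$. If $j<d$, this holds because $m'\ge1$ implies $f_j(m'+1)<f_d(m'+1)$. If $j=d$ and $k\ge2$, then \eqref{eq:mink} and $q<1$ give
\[
\rho_{d,k,m}^{1/d}\le\frac12\Big(1+\frac{\|X_{m'+1}\|_d}{\|1+X_{m'}\|_d}\Big)<1.
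\]
This proves \eqref{eq:slack}.

Choose $\delta>0$ so small that, on the square $|\omega-\omega^*|\le\delta$, $|\gamma-\Xi|\le\delta$, we have $\omega,\gamma>1$, property \eqref{eq:slack} holds, and $\psi_{d,1,m}>-\varepsilon$ for $m\in\mathcal M$. Let $\zeta_n=\E[(N-qn)^+]/n\in(0,1]$, and set
\[
\gamma=\Xi-\delta\zeta_n,\qquad\omega_i=\omega^*+\delta\big(\one_{\{i>qn\}}-\Prob(N>qn)\big)\quad(0\le i\le n).
\]
Then $\E[\omega_N]=\omega^*$ and $\E[\omega_N(A-qm)]=\delta m\zeta_n$. By \eqref{eq:Rle}, the left side of \eqref{eq:n} for $c(x)=x^j$ is at most
\begin{equation}\label{eq:last}
\E\Big[\max_{k\ge0}\psi_{j,k,m}(\omega_N,\gamma)\Big]-\delta\zeta_n\,m\,f_j(m).
\end{equation}
If $j<d$ or $m\notin\mathcal M$, the maximum is nonpositive, by \eqref{eq:slack} and $\psi_{j,0,0}=0$. Otherwise it is attained at $k=1$. Since $\psi_{d,1,m}$ is affine, its expectation is then $\psi_{d,1,m}(\omega^*,\gamma)=\delta\zeta_n$, while $mf_d(m)\ge1$. In both cases \eqref{eq:last} is nonpositive.

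Thus \eqref{eq:n} holds for the monomials and, by sublinearity, for all of $\cP_d$. We conclude that $\PPoA(\cP_d,n,q)\le\Xi-\delta\zeta_n$. Each $\zeta_n$ is positive, and the central limit theorem gives $\sqrt n\,\zeta_n\to\sqrt{q(1-q)/(2\pi)}$. Hence $\inf_n\sqrt n\,\zeta_n>0$, which completes the proof.
\end{proof}

\end{document}
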